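\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cat}{\mathscr C}\newcommand{\unit}{\mathbb I}
\newcommand{\V}{\mathsf V}\newcommand{\VV}{\mathbb V}\newcommand{\SV}{\mathbb S}
\newcommand{\Zr}{\mathsf Z}\newcommand{\Su}{\Sigma}\newcommand{\hS}{\widehat S}
\newcommand{\Cob}{\mathcal Cob}\newcommand{\GrVect}{\mathcal Gr\mathcal Vect}
\newcommand{\uu}{\mathsf u}\newcommand{\UU}{\mathsf U}\newcommand{\HH}{\mathsf H}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\brk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PHom}{PHom}\DeclareMathOperator{\Id}{Id}
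\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Top}{Top}
\newcommand{\sHom}{\underline{\Hom}}\newcommand{\sG}{\underline{\cG}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{question}[theo]{Question}

\begin{document}
\title[Non semi-simple TQFTs without admissibility]{Non semi-simple TQFTs, non-admissible surfaces and the Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanchet, Costantino, Geer and Patureau-Mirand obtained a graded TQFT $\VV$ from unrolled quantum $\mathfrak{sl}(2)$ and computed its dimensions on admissible surfaces. We remove the admissibility hypothesis. We give a closed formula for the graded dimension of $\VV(\Su)$ for every decorated surface, in any genus, with any cohomology class and any colors. The new terms involve Reshetikhin--Turaev dimensions and Catalan numbers. For the torus, this proves two of the three cases of a conjecture of these authors and disproves the third. We also show that $\VV$ is a proper quotient of a universal monoidal TQFT with the same invariants of closed manifolds. We compute all the spaces of this larger TQFT, and it satisfies the three conjectured formulas.
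\end{abstract}
\maketitle

\section{Introduction}

The Verlinde formula gives the dimensions of the vector spaces of the TQFTs predicted by Witten \cite{Wi} and constructed in \cite{RT,BHMV,Tu}. One computes the invariant of $\Su\times S^1$ and reads it as the trace of an identity map.

In \cite{BCGP}, Blanchet, Costantino, Geer and Patureau-Mirand extended the non semi-simple invariants $\Zr$ of \cite{CGP} to cobordisms. For each $r\ge2$ not divisible by $4$, their main theorem provides a monoidal functor $\VV:\Cob\to\GrVect$ from decorated surfaces to finite dimensional graded vector spaces. A decoration includes colored points and a cohomology class $\omega$ with coefficients in $\C/2\Z$. A connected surface is \emph{admissible} if $\omega$ is non-integral or if some color is projective. The Verlinde formula of \cite{BCGP} requires admissibility. It therefore misses the unmarked surfaces with $\omega=0$, which carry the mapping class group representations attached to Kashaev's invariant. Among these, only the degree $0$ space of the sphere, and of the torus at $r=2$, is computed there. The survey \cite{BCGP2} describes the spaces of admissible surfaces by Hochschild homology and leaves the non-admissible case open.

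De Renzi \cite{DR} has since extended the construction to relative modular categories. Geer and Young \cite{GY} computed the space of a non-generic torus in a related $\mathfrak{gl}(1|1)$ theory. For \emph{finite} modular categories there are TQFTs whose spaces are known on all surfaces \cite{DGGPR,DR2}: up to duality they are Lyubashenko's spaces \cite{Ly}. These theories allow bichrome graphs as decorations. We shall see that the answer for $\VV$ is different.

\subsection{The difficulties with non-admissible surfaces}
\begin{enumerate}[(D1)]
\item A non-admissible surface has no dual in $\Cob$, so the trace argument is not available.
\item The skein module of a handlebody only bounds $\VV(\Su)$ from above. One has to decide which linear forms on it are represented by cobordisms.
\item The colors, on the surface and inside the cobordisms, need not be simple or projective.
\end{enumerate}

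\subsection{Main results}
Let $q=e^{i\pi/r}$, with $r'=r$ for $r$ odd and $r'=r/2$ for $r$ even. Let $\cat$ be the category of weight modules of \cite{BCGP}. It contains the simple modules $S_j$ of highest weight $j\in\{0,\dots,r-1\}$ and the one dimensional modules $\C_{rn}$ of weight $rn$. Put $\sigma=\C_{2r'}$.

By monoidality it suffices to treat a connected surface $\Su$, of genus $g$. Its points can be merged, inside a disc, into one point of color $W\in\cat_{\bar0}$. Then $\omega$ is a class on the closed surface. For a graded space $A$ put $\dim_xA=\sum_m\dim(A^m)\,x^{2r'm/r}$, and put
\[
\ch_W(y)=\sum_\lambda\dim(W_\lambda)y^\lambda,\qquad
\Ver_g(W)=\frac{(r')^g}{r}\sum_{y^r=x}\Big(\frac{x-x^{-1}}{y-y^{-1}}\Big)^{2g-2}\ch_W(y).
\]
Up to a change of variable, $\Ver_g(W)$ is the invariant of $\Su\times S^1$. For admissible $\Su$, \cite[Theorem 5.9]{BCGP} states that $\dim_x\VV(\Su)=\Ver_g(W)$.

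Now let $\omega$ be integral. Everything is additive in $W$, so we may assume that $W$ is indecomposable and not projective. For $0\le j\le r-2$ set
\[
L_{j,n}=S_j\otimes\C_{rn}\quad(n\text{ even}),\qquad L_{j,n}=S_{r-2-j}\otimes\C_{rn}\quad(n\text{ odd}).
\]
Then $W$ is a \emph{string} (see the Appendix). Its composition factors are the $L_{j,n}$ with $n_-\le n\le n_+$, each occurring once, for a single even $j$. Let $\Top(W)$ be the set of $n$ for which $L_{j,n}$ is a quotient of $W$, and let
\[
\Top^\circ(W)=\{n\in\Top(W):\ n=0,\ \text{ or }\ 0<n=n_-+1,\ \text{ or }\ 0>n=n_+-1\}.
\]
With $\alpha=2+x+x^{-1}$, put
\[
f_W=\alpha^{g-1}\sum_{n=n_-}^{n_+}x^n,\qquad h_W=\alpha^g\sum_{n\in\Top(W)}x^n,\qquad
c_{g,m}=\binom{2g}{g+m}-\binom{2g}{g+m+2}.
\]
We also need the semi-simple Verlinde numbers
\[
d_j=\Big(\frac r2\Big)^{g-1}\sum_{l=1}^{r-1}\frac{\sin((j+1)l\pi/r)}{\sin(l\pi/r)^{2g-1}}.
\]
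Set $\nu_j=0$ for $j$ odd. For $j$ even set
\begin{equation}\label{E:nu}
\nu_j=\begin{cases}2^{-g}d_j&r\text{ odd},\\
4^{-g}\big(d_j+(4^g\delta_{\omega,0}-1)(-1)^{j/2}(r/2)^{g-1}\big)&r\text{ even}.\end{cases}
\end{equation}
Finally, for a function $f(x)$ write $f^\pm=\frac12(f(x)\pm f(-x))$ and
\[
[f]_j=\nu_jf^++\nu_{r-2-j}f^-.
\]

\begin{theo}[Verlinde formula without admissibility]\label{T:verlinde}
Let $\Su$ be a connected decorated surface of genus $g\ge0$ with integral class $\omega$, whose total color $W$ is a string as above. Then
\[
\dim_x\VV(\Su)=\Ver_g(W)-[f_W]_j+\nu_j\sum_{n\in\Top^\circ(W)}c_{g,|n|}.
\]
\end{theo}

Together with the admissible case, this determines the graded space $\VV(\Su)$ for every object of $\Cob$, and answers \cite[Question 5.14]{BCGP}. The next result lifts the functor itself.

\begin{theo}\label{T:S}
There exist a monoidal functor $\SV:\Cob\to\GrVect$ and a surjective monoidal natural transformation $\SV\to\VV$ with the following properties.
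\begin{enumerate}
\item The map $\SV(\Su)\to\VV(\Su)$ is bijective if $\Su$ is admissible or empty.
\item For any functor $\mathbb F:\Cob\to\GrVect$, a natural transformation $\VV\to\mathbb F$ defined on the full subcategory of these surfaces extends uniquely to a natural transformation $\SV\to\mathbb F$.
\item For $\Su$ as in Theorem \ref{T:verlinde}, $\dim_x\SV(\Su)=\Ver_g(W)+[h_W-f_W]_j$.
\end{enumerate}
\end{theo}

The number $c_{g,0}=\frac1{g+2}\binom{2g+2}{g+1}$ is a Catalan number.

\begin{cor}\label{C:closed}
Let $\Su$ have no marked points and let $\omega$ be integral. If $g\ge2$, then
\begin{align*}
\dim\VV(\Su)&=(r')^{g-1}r^{2g-2}-2^{2g-3}(\nu_0+\nu_{r-2})+c_{g,0}\,\nu_0,\\
\dim\SV(\Su)&=(r')^{g-1}r^{2g-2}+3\cdot2^{2g-3}(\nu_0+\nu_{r-2}).
\end{align*}
In particular $\SV\to\VV$ is not an isomorphism, for any $r$. If $g=1$, then $\VV(\Su)$ is concentrated in degree $0$. Its dimension is $\frac{3r-1}2$ for $r$ odd, $\frac{3r-2}4$ for $r$ even and $\omega\ne0$, and $\frac{3r+2}4$ for $r$ even and $\omega=0$.
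\end{cor}

Thus parts (1) and (2) of \cite[Conjecture 6.4]{BCGP} are true. Part (3) predicts additional lines in degrees $\pm1$, and it fails for every $r\equiv2\pmod4$. These lines do exist in $\SV$.

The Catalan number has the following meaning, which bears on \cite[Questions 1.6 and 1.8]{BCGP}. Let $\RT_0(\Su)$ be the $SO(3)$ Reshetikhin--Turaev space if $r$ is odd. If $r$ is even, let it be the summand of the $SU(2)$ space indexed by the zero cohomology class.

\begin{theo}\label{T:RT}
Let $\Su$ be unmarked, of genus $g\ge1$, with $\omega=0$. The vectors of $\VV^0(\Su)$ which pair to zero with all admissible manifolds form a projective representation of the mapping class group isomorphic to $\RT_0(\Su)\otimes\Lambda^g_{\rm prim}H_1(\Su;\C)$. For $r=2$ this is all of $\VV(\Su)$.
\end{theo}

The primitive exterior power is a component of the Frohman--Nicas theory \cite{FN}. Kerler \cite[Conjecture 18]{Ke} predicted that the product of that theory with the Reshetikhin--Turaev theory embeds in the Hennings theory. For genus one and the restricted quantum group, see \cite{FGST}.

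\subsection{Overcoming Difficulties (D1)--(D3)}
For (D1), we embed the dual of $\VV^0(\Su)$ in $\Hom(W,\cE_\omega)$, where $\cE_\omega$ is a tensor product of pieces of the adjoint representation. This is Lyubashenko's point of view \cite{Ly}. The morphisms which factor through a projective module are counted by a character computation, once the non-projective part of $\cE_\omega$ is known. For odd $r$ that part can be read from Ostrik's decomposition of the adjoint representation \cite{Os}. We derive it topologically for all $r$, because we need it to be realized by cobordisms.

The main point is (D2). Mapping classes and handle attachments commute with Lusztig's divided powers, although the colors in $\cat$ need not admit such operators. We prove that colored graphs break this extra symmetry only through maps from Verma modules to extreme weight vectors. Conversely, we build by planar diagrams all the vectors that this constraint allows. The classification of strings makes both steps explicit, which deals with (D3).

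\subsection{Further directions of investigation}
Our treatment of (D3) is special to $\mathfrak{sl}(2)$.
\begin{question}
For a simple Lie algebra of higher rank, which invariant vectors in the tensor powers of the adjoint representation of the small quantum group are represented by cobordisms?
\end{question}

\subsection{Structure of the paper}
Section \ref{S:dual} turns cobordisms into morphisms. Section \ref{S:S} constructs $\SV$. Section \ref{S:handle} describes $\cE_\omega$ modulo projective modules, and Section \ref{S:verlinde} proves the dimension formulas. Section \ref{S:app} contains the applications. The representation theory is collected in the Appendix.

\section{The functor $\V'$ on integral surfaces}\label{S:dual}
In this section we attach a morphism of $\cat$ to each cobordism from an integral surface to $\emptyset$. The reader should note Proposition \ref{P:degree}: in non-zero degrees, only morphisms which factor through a projective module occur.

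\subsection{Notation and known results}
We write $\PHom(X,Y)$ for the morphisms of $\cat$ which factor through a projective module, and $\sHom=\Hom/\PHom$. The word \emph{stably} and the sign $\simeq$ refer to this quotient category. We put $J=S_{r-2}$ and $L_n=L_{0,n}$. The module $V_0=S_{r-1}$ is projective, and $P_0$ is the projective cover of $\unit$. Lusztig's algebra with divided powers is denoted by $\UU$.

We omit Lagrangians and signature weights. They contribute non-zero scalars which depend neither on colors nor on cohomology classes. We use the following results of \cite{BCGP}, numbered as in the 2014 arXiv version. Let $\hS_k$ be the sphere with total color $Z_k=V_0\otimes\sigma^k\otimes V_0^*$.
\begin{enumerate}[(B1)]
\item The spaces $\V(\Su)$ and $\V'(\Su)$ are spanned by the cobordisms $\emptyset\to\Su$ and $\Su\to\emptyset$, and $\Zr$ puts them in duality. Every component of a cobordism $\emptyset\to\Su$ must be \emph{admissible}: it has a projective edge or a non-integral class. Disjoint union is well defined on $\V$ and $\V'$. One has $\VV^m(\Su)=\V(\Su\sqcup\hS_{-m})$ and $\VV^0\cong\V$, and $\VV$ is monoidal (Propositions 3.9 and 4.24, Theorem 5.4).
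\item Skein relations in a ball with admissible complement preserve $\Zr$. Given a connected manifold bounding $\Su$, the graphs in it with a projective edge span $\V(\Su)$ (Proposition 4.2, Theorem 4.13).
\item In $S^3$, $\Zr$ is a fixed non-zero multiple of the modified trace. For $P$ projective, this trace pairs $\Hom(P,X)$ and $\Hom(X,P)$ non-degenerately (Proposition A.3).
\item $\V(\hS_k)=0$ for $k\ne0$. Changing the relative cohomology class at the base point of a boundary sphere $\hS_k$ multiplies a vector by a non-zero scalar (Propositions 4.15 and 4.18).
\item Surgery on a $0$-framed circle around a $Z_k$-colored strand, with non-integral class on the meridian of the circle, amounts to inserting a non-zero multiple of $Z_k\twoheadrightarrow\sigma^k\hookrightarrow Z_k$ (Proposition 4.9, Lemma A.4).
\end{enumerate}

\subsection{The handle modules}
Let $\uu$ be the restricted quantum group, with $E^r=F^r=0$ and $K^{2r}=1$. It is the product $\uu_0\times\uu_1$, where $K^r=(-1)^a$ in $\uu_a$. The algebra $\uu_a$ acts on the modules of $\cat_a$, and it is an object of $\cat_{\bar0}$ for the adjoint action. For $X\in\cat_b$, the Hopf clasp defines the Drinfeld morphism
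\[
D_X:X^*\otimes X\to\uu_a,\qquad \xi\otimes v\mapsto(\xi(\,\cdot\,v)\otimes\Id)(R_{21}R).
\]
Let $\cE_{a,b}\subset\uu_a$ be the span of the $E^mK^{\lambda-m}F^n$ with $0\le m,n<r$ and $\lambda\equiv b\pmod 2$. Its character is
\begin{equation}\label{E:ch}
r'\,(y^r-y^{-r})^2/(y-y^{-1})^2 .
\end{equation}

\begin{lemma}\label{L:E}
The image of $D_X$ lies in $\cE_{a,b}$, with equality if $\uu_b$ acts faithfully on $X$. The space $\cE_{a,b}$ has a $\UU$-module structure for which $D_X$ and the action $\cE_{a,b}\to P\otimes P^*$ are $\UU$-linear whenever $X$ and $P$ are $\UU$-modules.
\end{lemma}
\begin{proof}
One has $R=q^{H\otimes H/2}\sum_{n<r}t_nE^n\otimes F^n$ with all $t_n\ne0$. Let $\pi_\lambda\in\uu$ be the projector on $K=q^\lambda$. Bringing the two Cartan factors together gives
\begin{equation}\label{E:mon}
R_{21}R=\sum_{m,n,\lambda}t_{m,n,\lambda}\,F^m\pi_\lambda E^n\otimes E^mK^{\lambda-m}F^n,\qquad t_{m,n,\lambda}\neq0 .
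\end{equation}
The elements $F^m\pi_\lambda E^n$ with $\lambda\equiv b$ form a basis of $\uu_b$, which proves the first statement. By (U1) in the Appendix we can take for $X$ and $P$ two $\UU$-modules which are faithful over $\uu_b$ and $\uu_a$. Then $\cE_{a,b}$ is the image of a $\UU$-linear map $X^*\otimes X\to P\otimes P^*$. Enlarging $X$ and $P$ by direct summands gives the rest.
\end{proof}

\subsection{Cobordisms as morphisms}
Write $S^3=\HH\cup_\Su\HH'$ for the standard Heegaard splitting of genus $g$. Let $a_i$ and $b_i$ be the values of an integral class $\omega$ on the meridian and the longitude of the $i$th handle of $\HH$, and put
\[
\cE_\omega=\cE_{a_1,b_1}\otimes\dots\otimes\cE_{a_g,b_g}.
\]
Let $\Su_W$ be $(\Su,\omega)$ with one point of color $W\in\cat_{\bar0}$. Cylinders containing a coupon make $\V(\Su_W)$ and $\V'(\Su_W)$ linear functors of $W$. Such cylinders also give the isomorphisms which merge several points into one.

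For $X_i\in\cat_{b_i}$ and $h:W\to\bigotimes_iX_i^*\otimes X_i$, let $\HH'(X,h):\Su_W\to\emptyset$ be the handlebody $\HH'$ containing a coupon $h$ and one $X_i$-colored loop through each handle. Define $\HH(P,f):\emptyset\to\Su_W$ in the same way, for $P_i\in\cat_{a_i}$ and $f:\bigotimes_iP_i\otimes P_i^*\to W$.

\begin{prop}\label{P:embed}
There is an injection $\V'(\Su_W)\to\Hom(W,\cE_\omega)$, $N\mapsto\brk N$, natural in $W$, such that
\[
\brk{\HH'(X,h)}=(D_{X_1}\otimes\dots\otimes D_{X_g})\,h .
\]
The images of the admissible manifolds span $\PHom(W,\cE_\omega)$. In particular the map is bijective if $W$ is projective.
\end{prop}
\begin{proof}
Suppose first that $W$ is projective. By (B2), after fusing the strands in each handle, the vectors $\HH(P,f)$ span $\V(\Su_W)$ and the vectors $\HH'(X,h)$ span $\V'(\Su_W)$. Their pairing is proportional to the modified trace of $f(\bigotimes D_{X_i})h$. By (B3), the displayed formula is well defined and injective. It is surjective by Lemma \ref{L:E} and the projectivity of $W$.

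For general $W$, consider an admissible connected manifold bounding $\Su_W$, on either side. By (B2) it is a combination of manifolds with an edge of some projective color $P$. Pulling a loop of this edge towards the marked point factors such a manifold through $\Su_{W\otimes P\otimes P^*}$ by a cylinder with a coupon.

Choose a projective presentation $Q_1\to Q_0\to W\to0$. The preceding observation shows that $\V(\Su_{Q_0})\to\V(\Su_W)$ is onto. Hence $\V'(\Su_W)$ injects into $\Hom(Q_0,\cE_\omega)$. Its elements vanish on the image of $Q_1$, so they belong to $\Hom(W,\cE_\omega)$. Naturality follows by lifting morphisms to presentations. The same observation sends admissible manifolds into $\PHom(W,\cE_\omega)$, and the projective case shows that they span it.
\end{proof}

We denote the image of this injection by $\cG(W,\cE_\omega)$, and put $\sG=\cG/\PHom$. By (B3) and naturality we have the following rule. If $N\cup\HH=S^3$, then $\brk N$, viewed in $\bigotimes P_i\otimes P_i^*$, is the Reshetikhin--Turaev image of the tangle formed by the graph of $N$ and the $P_i$-colored cores of the handles of $\HH$.

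\subsection{Operators}
Let $C:(\Su,\omega)_Y\to(\Su',\omega')_{Y'}$ be a cobordism between connected integral surfaces. Suppose it has a distinguished framed arc joining the two surfaces next to their marked points. Coloring the arc by $W$ gives maps $\V'(\Su'_{W\otimes Y'})\to\V'(\Su_{W\otimes Y})$, natural in $W$. By Yoneda's lemma, for projective $W$ they are induced by a unique morphism
\[
\Phi_C:\cE_{\omega'}\otimes Y'^*\to\cE_\omega\otimes Y^* .
\]
Passing to projective covers, we see that $\Phi_C$ induces them for all $W$.

\begin{lemma}\label{L:op}
\begin{enumerate}
\item The spaces $\cG$ are closed under tensor product and under the braiding of adjacent factors of $\cE_\omega$. A mapping class supported in one handle acts only on the corresponding factor.
\item The morphism $\Phi_C$ is $\UU$-linear if $C$ is a mapping cylinder, a compression body obtained from $\Su\times I$ by adding $1$-handles, or a cylinder containing a graph colored by $\UU$-modules and $\UU$-linear maps.
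\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a boundary connected sum we have $\brk{N_1\natural N_2}=\brk{N_1}\otimes\brk{N_2}$. Indeed $N_1\natural N_2$ factors through $N_1\sqcup N_2$. After passing to projective covers, we may therefore replace both manifolds by vectors $\HH'(X,h)$, for which the formula is clear. This also gives the statement on mapping classes. The diffeomorphism of $(S^3,\HH')$ exchanging two adjacent handles braids the corresponding loops of $\HH'(X,h)$. By naturality of the braiding, its operator is the braiding.

(2) Suppose that $\HH\cup C\cup\HH'=S^3$. Choose $\UU$-modules $X_i$ for which $\bigotimes D_{X_i}$ is onto. By the rule above, its composite with $\Phi_C$ is the image of a tangle with $\UU$-linear colors. So $\Phi_C$ is $\UU$-linear. This covers cylinders, standard compression bodies, and Dehn twists along curves which bound a disc in $\HH$ or in $\HH'$. These twists include the usual generators of the mapping class group of a surface with one boundary component.
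\end{proof}

\subsection{The non-zero degrees}
\begin{prop}\label{P:degree}
For $m\ne0$ we have $\VV^m(\Su_W)^*\cong\PHom(W\otimes\sigma^{-m},\cE_\omega)$, naturally in $W$.
\end{prop}
\begin{proof}
Put $k=-m$. Let $C:\Su_{W\otimes Z_k}\to\Su_W\sqcup\hS_k$ be the cylinder minus a ball, with the $Z_k$-strands ending on the sphere. Let $B$ be the same cobordism read in the opposite direction. Choose its relative class so that $B\circ C$ has a non-integral class.

A connected manifold bounding $\Su_W\sqcup\hS_k$ factors through $C$ or through $B$, according to its side. To see this, take a neighborhood of its boundary and of an arc joining the two boundary components, and adjust the class on the arc by (B4). By (B2), $\V(C)$ is thus onto, so $\V'(C)$ is injective. A manifold in which $\hS_k$ bounds a separate component is zero by (B4), so $\V'(B)$ is onto.

It follows that $\V'(\Su_W\sqcup\hS_k)$ is isomorphic to the image of $\V'(B\circ C)$ in $\Hom(W\otimes Z_k,\cE_\omega)$. Now $B\circ C$ is the cylinder with the surgery described in (B5). So this image consists of the morphisms $W\otimes\sigma^k\to\cE_\omega$ which extend to $W\otimes Z_k$. As $W\otimes Z_k$ is projective and injective, they form $\PHom(W\otimes\sigma^k,\cE_\omega)$.
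\end{proof}

\section{The monoidal TQFT $\SV$}\label{S:S}
Here we define $\SV$ as the Kan extension of $\VV$ from admissible surfaces, among which we count $\emptyset$. We compute it by attaching a $P_0$-colored strand to each boundary component, a device familiar from admissible skein theory \cite{CGHP}. This proves Theorem \ref{T:S} except for the dimension formula.

Let $\SV(\Su)$ be generated by symbols $[C,v]$, linear in $v$, where $C:\Su'\to\Su$ is a cobordism with $\Su'$ admissible and $v\in\VV(\Su')$. The relations are $[C\circ C',v]=[C,\VV(C')v]$. This defines a functor to graded vector spaces, and a natural transformation $[C,v]\mapsto\VV(C)v$. Properties (1) and (2) of Theorem \ref{T:S} follow from the definition. Disjoint union and the monoidal structure of $\VV$ give natural, associative and unital maps
\begin{equation}\label{E:mono}
\SV(\Su_1)\otimes\SV(\Su_2)\to\SV(\Su_1\sqcup\Su_2).
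\end{equation}

Fix an epimorphism $\varpi:P_0\to\unit$. Let $\Su^+$ be $\Su$ with a new $P_0$-colored point on each component. Let $\pi:\Su^+\to\Su$ be the cylinder in which the new strands are capped by coupons $\varpi$. If a second new point is placed on the $i$th component, capping one or the other gives two cylinders $\pi_i',\pi_i''$ with target $\Su^+$. They satisfy $\pi\pi_i'=\pi\pi_i''$.

\begin{prop}\label{P:S}
The map $v\mapsto[\pi,v]$ induces an isomorphism
\[
\VV(\Su^+)\Big/\sum_i\operatorname{im}\big(\VV(\pi_i')-\VV(\pi_i'')\big)\longrightarrow\SV(\Su).
\]
\end{prop}
\begin{proof}
We construct the inverse. Let $C:\Su'\to\Su$ with $\Su'$ admissible. Every component of $C$ is then admissible, so it contains an \emph{anchor} $A$. By this we mean a small ball around a point of a projective edge, or a thin solid torus on whose core the class is non-integral. In both cases $\partial A$ is admissible.

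The map $\V((\partial A)^+)\to\V(\partial A)$ is onto. Indeed, by (B2) it suffices to lift a graph with an edge of projective color $Q$. Insert in this edge a splitting of $\Id_Q\otimes\varpi$, and drag the coupon $\varpi$ to the boundary. We may thus replace $A$ by a preimage and prolong the new strand along an arc to a component of $\Su$. Call the result a \emph{tail}. The cobordism $C$ factors through the admissible surface $\Su'\sqcup\partial A$. Hence attaching a tail and capping it by $\varpi$ changes neither $\VV(C)$ nor $[C,v]$.

Attach one tail for each component of $\Su$. This gives a linear combination $\widetilde C$ of cobordisms $\Su'\to\Su^+$, and we send $[C,v]$ to the class of $\VV(\widetilde C)v$. To compare two tails ending on the $i$th component, make them disjoint by general position and attach both. Composing with $\pi_i'$ or with $\pi_i''$ recovers the two choices, so they give the same class. The defining relations are respected, because the tails for $C\circ C'$ can be chosen inside $C$.

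Capping the tails gives $[\pi\widetilde C,v]=[C,v]$. Conversely, attach tails to the identity cylinder of $\Su^+$. Capping the tails gives the identity, whereas capping the original new strands gives $\widetilde\pi$. So $\VV(\widetilde\pi)v$ and $v$ have the same class.
\end{proof}

Thus $\SV(\Su)$ is finite dimensional. The maps \eqref{E:mono} are bijective, because $\VV$ is monoidal and the tensor product is right exact. Finally the sequence
\[
P_0\otimes P_0\xrightarrow{\varpi\otimes\Id-\Id\otimes\varpi}P_0\to\unit\to0
\]
is exact. For a connected integral surface, Propositions \ref{P:embed}, \ref{P:degree} and \ref{P:S} therefore give
\begin{equation}\label{E:S}
\SV^m(\Su_W)^*\cong\Hom(W\otimes\sigma^{-m},\cE_\omega)\qquad(m\in\Z).
\end{equation}
The map $\SV\to\VV$ is dual to the inclusions of $\cG$ and of $\PHom$ in $\Hom$. So it is onto for connected surfaces, and by monoidality for all surfaces.

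\section{Properties of the handle modules}\label{S:handle}
We show that $\cE_\omega$ is stably the product of a Reshetikhin--Turaev factor and of $g$ copies of a small module $\cR$. This decomposition is produced by cobordisms, so it restricts to $\sG$.

If $r$ is odd, a $\C_r$-colored curve dual to $\omega$ gives a cylinder from $(\Su,\omega)$ to $(\Su,0)$. The same curve colored by $\C_{-r}$ gives its inverse up to skein equivalence. So for odd $r$ it suffices to compute with $\omega=0$. Accordingly put
\[
\Omega=\{0\},\quad\cF=\uu_0\quad(r\text{ odd});\qquad
\Omega=H^1(\Su;\Z/2\Z),\quad\cF=\uu\quad(r\text{ even}).
\]
In both cases $\cF^{\otimes g}=\bigoplus_{\omega\in\Omega}\cE_\omega$. We define $\cG(W,\cF^{\otimes g})$ and the operators by summing over $\Omega$. Let $\cT$ be the category of tilting $\UU$-modules, restricted to even weights if $r$ is odd.

\subsection{The principal block}
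A $Q$-colored meridian of a handle of $\HH$ acts on the corresponding factor by multiplication by a central element $z_Q$. We use the Hopf link values of \cite[Appendix A]{BCGP}.

The eigenvalue of $z_{S_1}$ is $-2\cos\frac{(l+1)\pi}r$ on the block $\cB_l$ of $S_l$, and $\pm2$ on the simple projective modules. So the idempotent $e\in\cF$ of $\cB_0$ is a polynomial in $z_{S_1}$. For $r$ odd it is a polynomial in $z_{S_1\otimes S_1}$. We put $\cR=e\cF$.

The element $u=z_J/\dim J$ has eigenvalue $(-1)^l$ on $\cB_l$. The blocks of $\uu$ belonging to simple projective modules are projective for the adjoint action. So $(-1)^au$ is stably unipotent on $\uu_a$. Its square is stably the identity, because $J\otimes J\simeq\unit$. Therefore
\begin{equation}\label{E:J}
z_J/\dim J\ \text{ acts stably as }(-1)^a\text{ on }\uu_a .
\end{equation}

Let $\psi=J\otimes L(r)$ be the simple $\UU$-module of highest weight $2r-2$. In $\cat$ it is $L_1\oplus L_{-1}$. Let $\varepsilon$ be the counit.

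\begin{prop}\label{P:R}
There is a decomposition of $\UU$-modules
\[
\cR=\C e\oplus\C\Lambda\oplus\psi\oplus\cR^{\rm pr},
\]
where $\cR^{\rm pr}$ is projective in $\cat$, and $\Lambda$ is the image of $1\in\cF$ under a mapping class and satisfies $\varepsilon(\Lambda)=0$. The following morphisms belong to $\cG$:
\begin{enumerate}
\item $e$ and $\Lambda$, as morphisms $\unit\to\cF$;
\item a non-degenerate copairing $\unit\to\psi\otimes\psi\subset\cF^{\otimes2}$;
\item the maps onto $L_1\subset\psi$ and $L_{-1}\subset\psi$ from the $r$-dimensional Verma modules of highest weight $2r-2$ and of lowest weight $2-2r$, respectively.
\end{enumerate}
\end{prop}
\begin{proof}
Embed a genus two handlebody in $S^3$ so that its handles form a Hopf clasp, and let $N$ be its exterior. For each class, $\brk N\in\cE_{a,b}\otimes\cE_{b,a}$ is obtained from a Drinfeld morphism by duality. By Lemma \ref{L:E} this tensor has rank $r^2r'$, so it is non-degenerate. Let $\kappa^0\in\cF\otimes\cF$ be the sum over the classes. It is $\UU$-invariant, and $(\varepsilon\otimes\Id)\kappa^0=1$.

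In $N$, the meridian of the first handle is isotopic to the longitude of the second. Reparametrize the second handle by a mapping class $\varphi$ so that this curve becomes its meridian. We obtain a non-degenerate invariant tensor $\kappa=(\Id\otimes\Phi_\varphi)\kappa^0\in\cG$ such that
\begin{equation}\label{E:kappa}
(z_Q\otimes1)\kappa=(1\otimes z_Q)\kappa\qquad(Q\in\cT).
\end{equation}
In particular $(e\otimes e)\kappa$ is a non-degenerate copairing of $\cR$, and it belongs to $\cG$.

Put $\Lambda=(\varepsilon\otimes\Id)\kappa=\Phi_\varphi(1)$. Since $\varepsilon$ is a split epimorphism and $\kappa$ is non-degenerate, $\C\Lambda$ is a direct summand of $\cF$. By \eqref{E:kappa} we have $e\Lambda=\Lambda$ and $z_{V_0}\Lambda=0$. Now $z_{V_0}e\ne0$, because $z_{V_0}$ acts non-trivially on $P_0$. So the central element $\Lambda$ of the block $\cR$ is not invertible, which means that $\varepsilon(\Lambda)=0$. As $\varepsilon(e)=1$, the space $\C e\oplus\C\Lambda$ is a direct summand of $\cR$.

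The non-zero morphism $z_{V_0}e:\unit\to\cR$ factors $\UU$-linearly through $V_0^*\otimes V_0$. There $\unit$ is the socle of a summand $P_0$. So $P_0$ embeds in $\cR$, and it is a further direct summand by (U3).

The simple modules of the algebra $\cR$ are $L_0$ and $L_1$. By the structure of their projective covers, the radical filtration of $\cR$ has the following factors for the adjoint action, with $n=0,1$:
\[
L_n\otimes L_n^*,\qquad (L_{n-1}\oplus L_{n+1})\otimes L_n^*,\qquad L_n\otimes L_n^* .
\]
Here $L_2\otimes L_1^*=L_1$, and $L_1\otimes L_1^*=J\otimes J$ is the sum of $\unit$ and of projective modules outside $\cB_0$. So the part of $\cR$ outside $\cB_0$ is projective. The part in $\cB_0$ has composition factors $4L_0+2L_1+2L_{-1}$. These two parts are $\UU$-submodules, being separated by the Casimir element. Removing $\unit\oplus\unit\oplus P_0$ from the latter leaves a $\UU$-module with the character of $\psi$, which is therefore $\psi$.

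Statement (1) holds because $1$ is represented by the empty $\HH'$. For (2), take the component of $(e\otimes e)\kappa$ in $\psi\otimes\psi$. It is non-degenerate because $\psi$ occurs once as a summand of $\cR$. The other non-zero components factor through projective modules or are products of $e$ and $\Lambda$, so they lie in $\cG$.

For (3), let $X$ be a Verma module of highest weight $\lambda$. The vector of weight $2r-2$ in $X^*\otimes X$ is killed by $E$. By \eqref{E:mon}, $D_X$ sends it to a non-zero multiple of $E^{r-1}K^{\lambda-r+1}\in\uu_a$. These elements span the space of weight $2r-2$ of $\cF$. So every morphism to $\cF$ from the Verma module of that highest weight lies in $\cG$. Lowest weight Verma modules give the elements $K^\lambda F^{r-1}$ in the same way.
\end{proof}

\subsection{Splitting off the semi-simple theory}
The quotient of $\cT$ by its projective objects is the $SU(2)$ modular category at level $r-2$ for $r$ even, and its $SO(3)$ part for $r$ odd. For $Y\in\cT$ with even weights, let $\RT(Y)$ be the Reshetikhin--Turaev space of $\Su$ with a point colored by $Y$.

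Let $\cK$ be the category with these objects $Y$ whose morphisms are combinations of $\cT$-colored graphs in $\Su\times I$, modulo skein relations and graphs with a projective edge. For a semi-simple modular category, the skein module of a connected $3$-manifold is the space of its boundary \cite{Ro,Si}. Marked points do not affect the proof. Indeed, Kirby-colored surgery links identify the skein modules of connected manifolds with the same boundary, and in a connected sum of handlebodies fusion gives the usual basis. Thus
\[
\cK(Y,Y')=\Hom_\C(\RT(Y),\RT(Y')).
\]
Placing $e$ on the $g$ meridians gives an idempotent $\mathbf e\in\cK(\unit,\unit)$ of rank one. Consequently, for any contravariant linear functor $\cM$ on $\cK$, the action gives an isomorphism
\begin{equation}\label{E:morita}
\RT(Y)^*\otimes\mathbf e\cM(\unit)=\mathbf e\cK(Y,\unit)\otimes\mathbf e\cM(\unit)\xrightarrow{\ \sim\ }\cM(Y).
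\end{equation}

For $r$ odd put $\RT_0(Y)=\RT(Y)$. For $r$ even, let $\RT_\omega(Y)$ be the subspace on which every non-separating $J$-colored curve $\gamma$ acts by $(-1)^{\omega(\gamma)}$, as in \cite{BHMV}.

\begin{prop}\label{P:split}
Let $\omega\in\Omega$, let $j\le r-2$ be even and let $X\in\cB_0$.
\begin{enumerate}
\item $\sG(X\otimes S_j,\cE_\omega)\cong\RT_\omega(S_j)^*\otimes\sG(X,\cR^{\otimes g})$, and likewise for $\sHom$.
\item There is a $\UU$-linear map $\bigoplus_{i\ \rm even}\RT_\omega(S_i)^*\otimes\cR^{\otimes g}\otimes S_i\to\cE_\omega$ which is a stable isomorphism in $\cat$.
\item $\dim\RT_\omega(S_j)$ is the number $\nu_j$ of \eqref{E:nu}.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Graphs in $\Su\times I$ which avoid a vertical arc act, through their operators, on the spaces $\cM(Y)=\sHom(X\otimes Y,\cF^{\otimes g})$. They preserve $\sG$. We check that this action factors through $\cK$.

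Pulling a $Q$-colored edge towards the marked point factors the action through $\cM(Q\otimes Q^*\otimes Y)$. This space is zero if $Q$ is projective. Passing the edge across the vertical arc amounts to composing, in this space, with the double braiding of $X$ and $Q$. That is stably the identity by Lemma \ref{L:shift}(3). So \eqref{E:morita} applies to $\sHom$ and to $\sG$, with $\mathbf e$ acting as the projection on $\cR^{\otimes g}$.

For $r$ even it remains to separate the classes. Every non-separating curve $\gamma$ is the image of a meridian under a mapping class, and $\dim J=1$. By \eqref{E:J}, the $J$-colored curve $\gamma$ acts on the summand $\omega$ by $(-1)^{\omega(\gamma)}$. Taking joint eigenspaces proves (1). It also shows that $\RT=\bigoplus_\omega\RT_\omega$.

(2) Represent a basis of each $\RT_\omega(S_i)^*\subset\mathbf e\cK(S_i,\unit)$ by combinations of graphs. Their operators define the map, which is $\UU$-linear by Lemma \ref{L:op}. Stably $\cR^{\otimes g}$ lies in $\cB_0$. By Lemma \ref{L:shift}(2), the map induces on $\sHom(X\otimes S_j,-)$ the isomorphism of (1). Every object of $\cat_{\bar0}$ is stably a sum of objects $X\otimes S_j$, so Yoneda's lemma applies.

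(3) For $r$ odd this is the $SO(3)$ Verlinde formula. For $r$ even the case $g=0$ is clear. If $g\ge1$, the mapping class group is transitive on non-zero classes, so the dimension takes one value $\nu$ at $\omega=0$ and one value $\nu'$ elsewhere. We have $\nu+(4^g-1)\nu'=d_j$. Moreover $\nu-\nu'$ is the trace of a $J$-colored meridian. With $s_{lk}=\sqrt{2/r}\sin\frac{(l+1)(k+1)\pi}r$, this trace is
\[
\sum_{k=0}^{r-2}s_{jk}\,s_{0k}^{1-2g}\sum_{l=0}^{r-2}(-1)^ls_{lk}^2=(-1)^{j/2}(r/2)^{g-1},
\]
since the inner sum equals $\delta_{k,r-2-k}$. This gives \eqref{E:nu}.
\end{proof}

\section{The Verlinde formula}\label{S:verlinde}
We first bound $\cG$ from above by means of the $\UU$-module structure. Then we show that the bound is attained. The formulas follow by adding the contribution of the projective summands.

\subsection{A constraint on cobordisms}
Let $\Delta^+$ and $\Delta^-$ be the $r$-dimensional Verma modules of highest weight $0$ and of lowest weight $0$, with their projections $p^\pm:\Delta^\pm\to\unit$. Let $v_m^\pm:\C_{\pm rm}\to L(rm)$ be the inclusions of the extreme weight spaces. We call \emph{basic} the morphisms
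\[
\Id_S\qquad\text{and}\qquad p^\pm\otimes\Id_S\otimes v_m^\pm:\ \Delta^\pm\otimes S\otimes\C_{\pm rm}\to S\otimes L(rm),
\]
where $S$ is any tilting module and $m\ge1$. For a $\UU$-module $Z$, let $\cH(W,Z)$ be spanned by $\PHom(W,Z)$ and by the composites $\phi\,\iota\,f$, where $f$ is a morphism of $\cat$, $\iota$ is basic and $\phi$ is $\UU$-linear.

\begin{lemma}\label{L:H}
The spaces $\cH$ are closed under tensor product. Moreover $D_X\in\cH(X^*\otimes X,\cE_{a,b})$ for all $a,b\in\Z/2\Z$ and all $X\in\cat_b$.
\end{lemma}
\begin{proof}
Consider a product of two basic morphisms, and reorder its factors by braidings. If one of them is an identity, the product is basic. If they have opposite signs, its source is projective. Indeed $\Delta^+\otimes\Delta^-$ is induced from the module $\Delta^-$ over the upper Borel subalgebra, and that module is projective. If they have the same sign, then $p^\pm\otimes p^\pm$ factors through $p^\pm$. Also, by (U2), $v_m^\pm\otimes v_n^\pm$ is $v_{m+n}^\pm$ followed by a $\UU$-linear map. This proves the first statement.

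For the second, $D_X$ is additive in $X$, so we may assume that $X$ is a string. A mapping class reduces us to $a=0$, and for $r$ odd we have $\cE_{0,1}=\cE_{0,0}$. Propositions \ref{P:R} and \ref{P:split}(2) thus give a $\UU$-linear stable isomorphism to $\cE_{a,b}$ from a sum of modules $S$ and $S\otimes L(r)$, with $S$ tilting. Any morphism to $S$ lies in $\cH$. In $\cat$ we have $L(r)=\C_r\oplus\C_{-r}$. So it suffices to show that every morphism $X^*\otimes X\to S\otimes\C_{\pm r}$ lifts through $p^\pm\otimes\Id$.

Since $p^\pm$ is onto, this property only depends on the stable class of the morphism. Write $X\simeq X_0\otimes S_j$ with $X_0$ a string of $\cB_0$. By duality we are reduced to morphisms $X_0\to X_0\otimes S_i\otimes\C_{\pm r}$ with $i\le r-2$. The target lies stably in $\cB_{r-2-i}$, so only $i=r-2$ matters. That case is Lemma \ref{L:lift}(2).
\end{proof}

\begin{prop}\label{P:upper}
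For every $W$ and every integral $\omega$, $\cG(W,\cE_\omega)\subset\cH(W,\cE_\omega)$.
\end{prop}
\begin{proof}
Let $N:\Su_W\to\emptyset$. Closed components contribute scalars, so we assume that $N$ is connected. If $N$ is admissible, then $\brk N\in\PHom$. Otherwise its class and all its colors are integral.

By a skein equivalence, the graph of $N$ becomes a single coupon $h$, with some loops and one edge going to the marked point. The exterior of this graph is obtained from a collar of the punctured surface by adding $1$-handles and then $2$-handles. The $2$-handles, together with a neighborhood of the coupon and of the loops, form a handlebody. Hence $N$ is the composite of a compression body, a mapping cylinder and some $\HH'(X,h)$, in which the handles containing no edge have color $\unit$. It follows that
\[
\brk N=\Phi\circ(D_{X_1}\otimes\dots\otimes D_{X_n})\circ h,
\]
where $\Phi$ is $\UU$-linear by Lemma \ref{L:op}. We conclude by Lemma \ref{L:H}.
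\end{proof}

\subsection{The vectors represented by cobordisms}
\begin{theo}\label{T:G}
If $X$ is a string of $\cB_0$, then
\[
\dim\sG(X,\cR^{\otimes g})=\sum_{n\in\Top^\circ(X)}c_{g,|n|}.
\]
\end{theo}
\begin{proof}
Let $\psi_m$ be the simple $\UU$-module $L(rm)$ for $m$ even, and $J\otimes L(rm)$ for $m$ odd. In $\cat$ it is $L_m\oplus L_{m-2}\oplus\dots\oplus L_{-m}$. By Proposition \ref{P:R} and (U2), $\cR^{\otimes g}$ is the sum of a module which is projective in $\cat$ and of modules $\psi_m$. The multiplicity of $\psi_m$ is that of the $(m+1)$-dimensional irreducible $\mathfrak{sl}(2)$-module in $(\C\oplus\C\oplus\C^2)^{\otimes g}$. Since $\alpha^g=\sum_n\binom{2g}{g+n}x^n$, it equals $c_{g,m}$.

\emph{Upper bound.} Consider a generator $\phi\,\iota\,f$ of $\cH(X,\psi_m)$. Modulo $\PHom$ we may assume that its tilting module is $S_i$ with $i\le r-2$. The target of $\iota$ is then a simple $\UU$-module, so $\phi$ is zero or an isomorphism. For $m=0$ we obtain at most $\Hom(X,\unit)$. For $m\ge1$ we only obtain the morphisms $X\to L_{\pm m}$ which lift to $\Delta^\pm\otimes L_{\pm m}$. Proposition \ref{P:upper} and Lemma \ref{L:lift}(1) now give the inequality $\le$.

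\emph{Lower bound.} Fix $m\in\Top^\circ(X)$. By symmetry assume that $m\ge0$. Label each of $g$ points on a line by $e$, $\Lambda$ or $\psi$. Join the points labeled $\psi$ by disjoint cups, except for $m$ of them, which must lie outside all the cups. By the Clebsch--Gordan rule there are $c_{g,m}$ such diagrams.

Interpret each cup by Proposition \ref{P:R}(2), and each free point by the inclusion $L_1\subset\psi$. A diagram then defines a stable morphism $L_m\simeq L_1^{\otimes m}\to\cR^{\otimes g}$. These morphisms are linearly independent. Indeed, different labelings land in different summands. For a fixed labeling, expand each $\psi$ as $L_1\oplus L_{-1}$. A cup has components in $L_1\otimes L_{-1}$ and $L_{-1}\otimes L_1$, and both are stable isomorphisms. The lexicographically largest sequence of signs occurring in a diagram has $(+,-)$ on each cup, and this sequence determines the diagram.

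It remains to see that their composites with the projection $X\to L_m$ lie in $\sG$. By Lemma \ref{L:shift}(1), the morphism of Proposition \ref{P:R}(3) is stably $p^+\otimes\Id_{L_1}$. By Lemma \ref{L:op}(1), each diagram preceded by $(p^+\otimes\Id_{L_1})^{\otimes m}$ lies in $\cG$. Nested cups are obtained here from tensor products by braiding. This finishes the case $m=0$. If $m\ge1$, then $p^+$ factors through $(p^+)^{\otimes m}$ by the morphism sending the generator $v$ to $v^{\otimes m}$. Finally, $X\to L_m$ factors through $p^+\otimes\Id_{L_m}$ by Lemma \ref{L:lift}(1).

Stably $\cR^{\otimes g}$ is semi-simple, and $\PHom(X,L_n)=0$ for all $n$. So the classes obtained for the various $m$ and the various diagrams are independent.
\end{proof}

\subsection{The graded dimensions of $\VV(\Su)$ and $\SV(\Su)$}
\begin{lemma}\label{L:count}
With the notation of Theorem \ref{T:verlinde},
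\[
\sum_m\dim\PHom(W\otimes\sigma^{-m},\cE_\omega)\,x^{2r'm/r}=\Ver_g(W)-[f_W]_j .
\]
\end{lemma}
\begin{proof}
For a module $Z$ with integral weights put
\[
\chi(Z)=\frac1{r(x-x^{-1})^2}\sum_{y^r=x}(y-y^{-1})^2\ch_Z(y).
\]
We have $(y-y^{-1})^2\ch_{S_l}=y^{l+2}+y^{-l-2}-y^l-y^{-l}$, and the sum keeps the exponents divisible by $r$. Also $1/\alpha=(x+x^{-1}-2)/(x-x^{-1})^2$. Hence $\chi$ vanishes on simple projective modules, and
\begin{equation}\label{E:chi}
\chi(L_{l,n})=\delta_{l,0}\,(x^n/\alpha)^++\delta_{l,r-2}\,(x^n/\alpha)^- .
\end{equation}
On the projective cover of $L_{l,n}$, $\chi$ therefore equals $\delta_{l,0}(x^n)^++\delta_{l,r-2}(x^n)^-$. This is $x^n$ if $L_{l,n}=\C_{rn}$, and $0$ otherwise.

Now $\dim\PHom(Z,\C_{rn})$ is the number of summands of $Z$ isomorphic to the projective cover of $\C_{rn}$. So the left side of the lemma is $\chi(Z)-\chi(Z')$, where $Z=\cE_\omega^*\otimes W$ and $Z'$ is the sum of its non-projective indecomposable summands. By \eqref{E:ch}, $\chi(Z)=\Ver_g(W)$. Propositions \ref{P:R} and \ref{P:split} give
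\begin{equation}\label{E:stable}
\cE_\omega^*\simeq\cE_\omega\simeq\bigoplus_{i,n}L_{i,n}^{\oplus\,\nu_i\binom{2g}{g+n}} .
\end{equation}
Write $W\simeq X\otimes S_j$ with $X\in\cB_0$. By Lemma \ref{L:shift}(1), the non-projective part of $L_{i,n}\otimes W$ has one string in $\cB_l$ for each $S_l$ in the fusion product of $S_i$ and $S_j$. Each has support $[n_-+n,n_++n]$. The value $l=0$ occurs exactly for $i=j$, and $l=r-2$ exactly for $i=r-2-j$. Summing \eqref{E:chi} gives $\chi(Z')=[f_W]_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:verlinde} and of Theorem \ref{T:S}(3)]
By Propositions \ref{P:embed} and \ref{P:degree}, $\dim_x\VV(\Su)$ is the quantity of Lemma \ref{L:count} plus $\dim\sG(W,\cE_\omega)$. The last term is given by Proposition \ref{P:split} and Theorem \ref{T:G}.

By \eqref{E:S}, for $\SV$ we must add instead $\sum_k\dim\sHom(W,\cE_\omega\otimes\C_{rk})\,x^k$. The module $L_{i,n}\otimes\C_{rk}$ is $L_{i,n+k}$ for $k$ even, and $L_{r-2-i,n+k}$ for $k$ odd. So by \eqref{E:stable} this sum is $[h_W]_j$.
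\end{proof}

\section{Examples and applications}\label{S:app}
We specialize the formulas to surfaces without marked points, and then identify the representation which accounts for the Catalan term.

\subsection{Surfaces without marked points}
\begin{proof}[Proof of Corollary \ref{C:closed}]
Take $W=\unit$. Then $j=0$, $\Top^\circ(W)=\{0\}$, $f_W=\alpha^{g-1}$ and $h_W=\alpha^g$. For $g\ge2$, at $x=1$ we have $\Ver_g(\unit)=(r')^{g-1}r^{2g-2}$, $f_W^\pm=2^{2g-3}$ and $h_W^\pm=2^{2g-1}$. This gives the two formulas. They differ for $\omega=0$, since $\nu_0\ge1$ and $c_{g,0}<2^{2g-1}$.

For $g=1$ we obtain
\[
\dim_x\VV(\Su)=r'+\nu_0,\qquad\dim_x\SV(\Su)=r'+\nu_0+\nu_{r-2}(x+x^{-1}).
\]
In the three cases of the corollary, $(\nu_0,\nu_{r-2})$ equals $(\frac{r-1}2,0)$, $(\frac{r-2}4,0)$ and $(\frac{r+2}4,1)$.
\end{proof}

For $r$ odd and $\omega=0$, formula \eqref{E:S} identifies $\SV(\Su)^*$ with the invariants of $\uu_0^{\otimes g}$, which is Lyubashenko's space. For instance, at $r=3$ and $g=2$ that space has dimension $33$, whereas $\dim\VV(\Su)=30$. For $r=3$ and any $g\ge2$,
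\[
\dim\VV(\Su)=27^{g-1}-2^{2g-3}+c_{g,0}.
\]
At $g=6$ this is smaller by $83$ than the dimension for non-integral classes. So $\dim\VV(\Su)$ is not an upper semi-continuous function of $\omega$.

\subsection{Relation with the Reshetikhin--Turaev representations}
\begin{proof}[Proof of Theorem \ref{T:RT}]
By Proposition \ref{P:embed}, the subspace in question is dual to $\sG(\unit,\cE_0)$. By \eqref{E:morita},
\[
\sG(\unit,\cF^{\otimes g})=\RT(\unit)^*\otimes M,\qquad M=\sG(\unit,\cR^{\otimes g}),\qquad\dim M=c_{g,0}.
\]
A mapping class conjugates the matrix algebra $\cK(\unit,\unit)$ in the same way on this space as on $\RT(\unit)^*$. So the action is the product of the dual Reshetikhin--Turaev representation and a projective representation $\rho$ on $M$. We must identify $\rho$. Consider a curve which bounds a disc in $\HH$ and is disjoint from the $g$ meridians. Its Dehn twist commutes with $\mathbf e$, and acts on $M$ by twisting the strands of $\bigotimes P_i\otimes P_i^*$ which cross the disc.

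\emph{The Torelli group acts trivially.} It is normally generated by the twist around one handle and by a bounding pair of genus one \cite{Po,Jo}. The first acts by the twist of $\cR$, which is stably the identity. Take the bounding pair to enclose $P_1^*$ and $P_1^*\otimes P_2\otimes P_2^*$. Up to the twist of $\cR$, it acts by the double braiding of $P_1^*$ with the second factor $\cR$. This is an endomorphism $\beta_Z$ of $\cR\otimes Z$, natural in $Z$, evaluated at $Z=\cR$. It is the identity for $Z=\unit$. The module $Z=L_{\pm1}$ is stably invertible, so in that case $\beta_Z$ is stably its normalized partial trace tensored with $\Id_Z$. This partial trace is $z_J/\dim J$, which is stably the identity by \eqref{E:J}. Hence $\rho$ factors through $Sp_{2g}(\Z)$.

\emph{Transvections.} The twist along a meridian multiplies $\cR$ by a unipotent central element, and it is $\UU$-linear. Stably it therefore fixes $\psi$ and $\Lambda$, and sends $e$ to $e+t\Lambda$ for some scalar $t$. Suppose that $t=0$. Then $\rho$ is trivial in genus one, so $\RT(\unit)^*\otimes\Lambda$ is invariant. This subspace would contain $1=\Phi_\varphi^{-1}\Lambda$, and hence $e$, which is false. So $t\ne0$. The $g$ meridian twists thus act on $M$ as $1+n_i$, where the $n_i$ commute, $n_i^2=0$, and $n_1\cdots n_g(e^{\otimes g})\ne0$.

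For $g=1$, the two standard twists act by non-trivial unipotent $2\times2$ matrices $A$ and $B$. They satisfy the braid relation projectively, and $(AB)^3$ is scalar. This forces the standard representation.

For $g\ge2$, every finite dimensional complex representation of $Sp_{2g}(\Z)$ agrees on a subgroup of finite index with an algebraic representation of $Sp_{2g}(\C)$ \cite{BMS,Ma}. Apply this to $\End(M)$. The two images of a transvection are unipotent and have a common power, so they are equal. Transvections generate $Sp_{2g}(\Z)$, so $\rho$ is algebraic. It lifts to a linear representation because $Sp_{2g}(\C)$ is simply connected. As $n_i^2=0$, its weights have coordinates in $\{0,\pm1\}$. As $n_1\cdots n_g\ne0$, the weight $(1,\dots,1)$ occurs, and it is then a highest weight. So $M$ contains $\Lambda^g_{\rm prim}H_1(\Su;\C)$, which is self-dual and has dimension $c_{g,0}=\dim M$.

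Finally let $r=2$. Then $\nu_0=1$ and $\Ver_g(\unit)=\alpha^{g-1}=[f_\unit]_0$, so $\dim\VV(\Su)=c_{g,0}$.
\end{proof}

\appendix
\section{String modules and algebraic facts}
We recall the structure of $\cat_{\bar0}\oplus\cat_{\bar1}$ from \cite{CGP3}. Projective modules are injective and form a tensor ideal. Apart from the simple projective modules $V_0\otimes\C_{rn}$, there are $r-1$ blocks $\cB_0,\dots,\cB_{r-2}$. The block $\cB_j$ has degree $j$ modulo $2$, and its simple modules are the $L_{j,n}$. The projective cover of $L_{j,n}$ has the three layers
\[
L_{j,n},\qquad L_{j,n-1}\oplus L_{j,n+1},\qquad L_{j,n}.
\]
So a module of $\cB_j$ without projective summands is killed by the square of the radical. It is given by a representation of the separated quiver, which consists of two infinite lines with alternating arrows. By Gabriel's theorem, an indecomposable one has the factors $L_{j,n}$, once each, for $n$ in an interval $[n_-,n_+]$, its \emph{support}. These modules are the strings. A string is determined by its block, its support and its top. If it is not simple, its top consists of the indices of one parity and its socle of the others. The endomorphisms of a string are scalars. A morphism from a string to a simple module which factors through a projective module is zero.

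We use the following standard facts on finite dimensional $\UU$-modules of type one \cite{Lu,AP,BFGT}.
\begin{enumerate}[(U1)]
\item Restriction to $\cat$ is a ribbon functor. Each $\uu_a$ acts faithfully on some $\UU$-module of degree $a$.
\item The simple modules are the $S_i\otimes L(rm)$ with $0\le i<r$ and $m\ge0$. The module $L(rm)$ restricts to $\C_{rm}\oplus\C_{r(m-2)}\oplus\dots\oplus\C_{-rm}$. Products of modules $L(rm)$ split by the classical Clebsch--Gordan rule.
\item The tilting modules are the summands of sums of tensor powers of $S_1$. The indecomposable ones other than $S_0,\dots,S_{r-2}$ are projective and injective, both over $\UU$ and in $\cat$. The one of highest weight $2r-2-j$ restricts to the projective cover of $S_j$. Modulo these modules, the $S_i$ obey the fusion rules of level $r-2$.
\end{enumerate}

\begin{lemma}\label{L:shift}
\begin{enumerate}
\item If $X$ is a string of $\cB_0$, then $X\otimes L_{j,m}$ is stably the string of $\cB_j$ whose support and top are those of $X$ shifted by $m$.
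\item If $X,X'\in\cB_0$, then $\sHom(X\otimes S_i,X'\otimes S_j)=\delta_{ij}\,\sHom(X,X')$ for $i,j\le r-2$.
\item The double braiding of $X\in\cB_0$ with a tilting module is stably the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
The fusion rules give $L_n\otimes L_{j,m}\simeq L_{j,n+m}$. Projective subquotients split off. So for $X\in\cB_0$ the module $X\otimes L_{j,m}$ is stably a module of $\cB_j$, with a filtration shifted from that of $X$. Since $S_j\otimes S_i^*$ contains $S_0$ exactly $\delta_{ij}$ times, this gives (2).

If $X$ is a string, the shifted module has no repeated factor, hence no projective summand. Its stable endomorphisms are scalars, by (2) and the stable invertibility of $L_m$. So it is indecomposable, which proves (1).

The twist acts on all strings of $\cB_j$ by one scalar $\theta_j$, and $\theta_0=1$. The double braiding equals $\theta_{X\otimes S_j}(\theta_X\otimes\theta_{S_j})^{-1}$, which proves (3).
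\end{proof}

\begin{lemma}\label{L:lift}
Let $X$ be a string of $\cB_0$ with support $[n_-,n_+]$.
\begin{enumerate}
\item A non-zero morphism $X\to L_n$ lifts to $\Delta^+\otimes L_n$ if and only if $n=n_-+1$. It lifts to $\Delta^-\otimes L_n$ if and only if $n=n_+-1$.
\item Every morphism $X\to X\otimes L_{\pm1}$ lifts to $\Delta^\pm\otimes X\otimes L_{\pm1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two signs are exchanged by reflecting the indices, so we treat $\Delta^+$. It is the string with support $[-1,0]$ and top $\{0\}$. By Lemma \ref{L:shift}, $\Delta^+\otimes L_n$ is stably the string $\Delta_n$ with support $[n-1,n]$ and top $\{n\}$, and $p^+\otimes\Id$ is stably its projection on $L_n$. Now $\Delta_n$ is a quotient of $X$ exactly when $n\in\Top(X)$ and $n_-=n-1$. This proves (1).

For (2), replace $X\otimes L_1$ by the shifted string $X'$. If $X$ is simple there is no non-zero morphism. Otherwise the tops of $X$ and $X'$ have opposite parities. So $\Hom(X,X')$ is spanned by the composites $\mu_n:X\to L_n\to X'$, for $n\in\Top(X)$ with $n>n_-$. Put $\mu_{n_-}=0$.

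If such an $n$ satisfies $n\ge n_-+2$, then $L_{n-1}$ lies in the socle of $X$ and in the top of $X'$. Map $X$ to the injective hull of $L_{n-1}$, which is also its projective cover, and then to $X'$. The composite is a combination of $\mu_n$ and $\mu_{n-2}$, with non-zero coefficient on $\mu_n$. Hence $\sHom(X,X')$ is zero, or else $n_-+1\in\Top(X)$ and it is spanned by $\mu_{n_-+1}$. By (1), this last morphism factors through some $w:\Delta^+\otimes L_{n_-+1}\to X'$.

Let $\partial:\Delta^+\to\Delta^+\otimes\Delta^+$ send the generator $v$ to $v\otimes v$. Then $w=(p^+\otimes\Id)(\Id\otimes w)(\partial\otimes\Id)$, so $w$ lifts. Morphisms which factor through a projective module lift as well, because $p^+\otimes\Id$ is onto.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} H. H. Andersen, J. Paradowski - \emph{Fusion categories arising from semisimple Lie algebras.} Comm. Math. Phys. 169 (1995).
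\bibitem{BMS} H. Bass, J. Milnor, J.-P. Serre - \emph{Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$.} Publ. Math. IH\'ES 33 (1967).
\bibitem{BCGP} C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand - \emph{Non semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants.} arXiv:1404.7289 (2014); Adv. Math. 301 (2016).
\bibitem{BCGP2} C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand - \emph{Non semi-simple TQFTs from unrolled quantum $sl(2)$.} arXiv:1605.07941.
\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum, P. Vogel - \emph{Topological quantum field theories derived from the Kauffman bracket.} Topology 34 (1995).
\bibitem{BFGT} P. Bushlanov, B. Feigin, A. Gainutdinov, I. Tipunin - \emph{Lusztig limit of quantum $sl(2)$ at root of unity and fusion of $(1,p)$ Virasoro logarithmic minimal models.} Nuclear Phys. B 818 (2009).
\bibitem{CGHP} F. Costantino, N. Geer, B. Ha\"ioun, B. Patureau-Mirand - \emph{Skein $(3+1)$-TQFTs from non-semisimple ribbon categories.} arXiv:2306.03225.
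\bibitem{CGP} F. Costantino, N. Geer, B. Patureau-Mirand - \emph{Quantum invariants of $3$-manifolds via link surgery presentations and non-semi-simple categories.} J. Topol. 7 (2014).
\bibitem{CGP3} F. Costantino, N. Geer, B. Patureau-Mirand - \emph{Some remarks on the unrolled quantum group of $sl(2)$.} J. Pure Appl. Algebra 219 (2015).
\bibitem{DR} M. De Renzi - \emph{Non-semisimple extended topological quantum field theories.} arXiv:1703.07573.
\bibitem{DR2} M. De Renzi - \emph{On the relation between non-semisimple TQFTs.} arXiv:2609.31449.
\bibitem{DGGPR} M. De Renzi, A. Gainutdinov, N. Geer, B. Patureau-Mirand, I. Runkel - \emph{$3$-dimensional TQFTs from non-semisimple modular categories.} Selecta Math. 28 (2022).
\bibitem{FGST} B. Feigin, A. Gainutdinov, A. Semikhatov, I. Tipunin - \emph{Modular group representations and fusion in logarithmic conformal field theories and in the quantum group center.} Comm. Math. Phys. 265 (2006).
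\bibitem{FN} C. Frohman, A. Nicas - \emph{The Alexander polynomial via topological quantum field theory.} CMS Conf. Proc. 12 (1991).
\bibitem{GY} N. Geer, M. B. Young - \emph{Three dimensional topological quantum field theory from $U_q(\mathfrak{gl}(1|1))$ and $U(1|1)$ Chern--Simons theory.} arXiv:2210.04286.
\bibitem{Jo} D. Johnson - \emph{Homeomorphisms of a surface which act trivially on homology.} Proc. Amer. Math. Soc. 75 (1979).
\bibitem{Ke} T. Kerler - \emph{Homology TQFT's and the Alexander--Reidemeister invariant of $3$-manifolds via Hopf algebras and skein theory.} arXiv:math/0008204; Canad. J. Math. 55 (2003).
\bibitem{Lu} G. Lusztig - \emph{Introduction to quantum groups.} Birkh\"auser (1993).
\bibitem{Ly} V. Lyubashenko - \emph{Invariants of $3$-manifolds and projective representations of mapping class groups via quantum groups at roots of unity.} Comm. Math. Phys. 172 (1995).
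\bibitem{Ma} G. Margulis - \emph{Discrete subgroups of semisimple Lie groups.} Springer (1991).
\bibitem{Os} V. Ostrik - \emph{Decomposition of the adjoint representation of the small quantum $sl_2$.} Comm. Math. Phys. 186 (1997); arXiv:q-alg/9512026.
\bibitem{Po} J. Powell - \emph{Two theorems on the mapping class group of a surface.} Proc. Amer. Math. Soc. 68 (1978).
\bibitem{RT} N. Reshetikhin, V. Turaev - \emph{Invariants of $3$-manifolds via link polynomials and quantum groups.} Invent. Math. 103 (1991).
\bibitem{Ro} J. Roberts - \emph{Skeins and mapping class groups.} Math. Proc. Cambridge Philos. Soc. 115 (1994).
\bibitem{Si} A. Sikora - \emph{Skein modules and TQFT.} Knots in Hellas '98, World Scientific (2000).
\bibitem{Tu} V. Turaev - \emph{Quantum invariants of knots and $3$-manifolds.} de Gruyter (1994).
\bibitem{Wi} E. Witten - \emph{Quantum field theory and the Jones polynomial.} Comm. Math. Phys. 121 (1989).
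\end{thebibliography}
\end{document}
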